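\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\E{\mathcal{E}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathsf{W}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Homi{\operatorname{\underline{Hom}}}
\newcommand\id{\mathrm{id}}
\newcommand\al[1]{\langle #1\rangle}

\title{Higher Rezk types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the infinitely many conditions defining an
$(\infty,n)$-category can be replaced by $2n$ sentences of the internal
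language of presheaves on $\Theta_n$. Half of them say that an $n$-arrow can
be whiskered in an essentially unique way, fibrewise over the whisker; the
others are completeness conditions. This extends Joyal's characterization of
quasi-categories to $n$-quasi-categories, and it gives the synthetic
definition of $(\infty,n)$-categories by means of Joyal's disks that was
anticipated by Riehl and Shulman. We prove that parameters cannot be avoided:
a finite axiomatization over the globe $D_k$ exists if and only if
$k \ge n-1$. Finally, we characterize cocartesian fibrations in the same
language and we prove that their universe satisfies directed univalence in
each of the $n$ directions.
\end{abstract}

\maketitle

\section*{Introduction}

A quasi-category is a simplicial set having fillers for an infinite list of
horns. Joyal discovered that this list can be replaced by one condition: a
simplicial set $X$ is a quasi-category if and only if the map
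\[ \Homi(\Delta^2, X) \to \Homi(\Lambda^2_1, X) \]
is a trivial fibration (see Corollary 2.3.2.2 of \cite{Lurie}). Thus, once
binary composition is well defined in families, all the coherences follow.

The analogous fact for simplicial spaces is the basis of the synthetic theory
of $(\infty,1)$-categories of Riehl and Shulman \cite{RS}. They add a directed
interval to homotopy type theory and single out the \emph{Rezk types} by two
axioms, one for composition and one for completeness. The theory now includes
cocartesian fibrations \cite{BW} and universes satisfying \emph{directed
univalence}, the principle that arrows of the universe are functions (see
\cite{WL}, \cite{GWB1}, \cite{GWB2} and \cite{CRS}, and \cite{CN} for
quasi-categories).

In higher dimensions, the simplex category is replaced by Joyal's category
$\Theta_n$ \cite{Joyal}. Complete Segal spaces then become the
$\Theta_n$-spaces of Rezk \cite{Rezk2}, and quasi-categories become the
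$n$-quasi-categories of Ara \cite{Ara}, who proved that the two models are
equivalent. Both definitions impose one condition for each pasting scheme.
Maehara's description of $2$-quasi-categories by horns \cite{Maehara} and the
type theory of Finster and Mimram \cite{FM} rest on infinite lists as well.
Riehl and Shulman suggested in the introduction of \cite{RS} that replacing
their interval by one of Joyal's disks should lead to a type theory for
$(\infty,n)$-categories, and the problem is raised again in Section 7.2.5 of
\cite{Weinberger}. A type theory for cellular spaces has also been proposed by
Leclerc; to our knowledge, it keeps a Segal condition for every pasting scheme.
What is missing is an analogue of Joyal's criterion.

\smallskip

This paper provides such a criterion. We show that the two obvious candidates
are wrong as soon as $n \ge 2$. The first is to list finitely many compositions
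and to ask that they be well defined in the sense of internal $\Hom$'s. No
such list exists. The second uses the fact that the globes
$D_n \to \dots \to D_0$ form a tower of bundles of intervals, and asks for a
Rezk type with respect to each of these intervals. This does not even allow one
to compose a $2$-arrow with a $1$-arrow.

The correct condition concerns whiskering. For $0 \le k < n$, consider the
pasting scheme made of a $(k+1)$-arrow followed, in dimension $k$, by an
$n$-arrow. It projects onto the globe $D_{k+1}$ which represents the whisker.
We ask that its composite be well defined \emph{in each fibre of this
projection}. Our first main result is that these $n$ conditions, together with
$n$ completeness conditions, characterize $(\infty,n)$-categories among
presheaves of spaces on $\Theta_n$ (Theorem~\ref{thm:main}) and
$n$-quasi-categories among presheaves of sets (Theorem~\ref{thm:qcat}).
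Horizontal composition, associativity, the interchange laws and all their
coherences are consequences. Each condition is a sentence of homotopy type
theory with a disk, and we obtain a notion of $n$-Rezk type with the expected
semantics (Corollary~\ref{coro:types}).

Our second result determines how many parameters such a criterion needs. A
finite axiomatization fibrewise over $D_k$ exists if and only if $k \ge n-1$
(Theorem~\ref{thm:sharp}). In particular, the absence of parameters in Joyal's
criterion is special to dimension $1$.

Our third result is directed univalence in all dimensions. We prove that the
cocartesian fibrations of $(\infty,n)$-categories are the families which are
cocartesian, in the one-dimensional sense, for every interval of the disk
(Proposition~\ref{prop:fib}). We then identify the paths of their universe, in
each of the $n$ directions, with functions between types
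(Theorem~\ref{thm:dua}). For the universe of $(\infty,k)$-categories and the
direction $k$, the outcome is a formula involving no modality
(Corollary~\ref{coro:dua}).

All these statements are about the model in presheaves on $\Theta_n$; we do
not develop the synthetic theory inside the type theory. Besides the results
of \cite{Ara}, we rely on two theorems which we do not prove again. One is the
existence of internal $\Hom$'s over globes, due to Barwick and Schommer-Pries
\cite{BSP}. The other is the straightening theorem of Nuiten \cite{Nuiten} (see
also Loubaton \cite{Loubaton}), which is used only for
Theorem~\ref{thm:universe}. Two ideas come from dimension $1$. For $n = 1$, our
whiskering condition is the based Segal condition of Pugh and Sterling
\cite{PS}, and the gluing construction of the last section is adapted from
\cite{WL} and \cite{GWB1}.

\smallskip

\noindent\textbf{Organization of the paper.}
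Section~\ref{sec:1} recalls the facts we need about cellular spaces.
Section~\ref{sec:2} contains the whiskering criterion, for Rezk spaces and then
for $n$-quasi-categories. In Section~\ref{sec:3}, we translate it into type
theory and we explain why the direct transcription of the axioms of Riehl and
Shulman fails. In Section~\ref{sec:4}, we find the globes over which a finite
axiomatization exists. Section~\ref{sec:5} deals with fibrations and
Section~\ref{sec:6} with directed univalence.

\smallskip

\noindent\textbf{Notation.}
An integer $n \ge 1$ is fixed, except in proofs by induction. We use the
language of $\infty$-categories of \cite{Lurie} and we write $\Map$ for mapping
spaces. An object $X$ is \emph{local} for a map $u$ if $\Map(u, X)$ is an
equivalence. The composite in dimension $j$ of two arrows $f$ and $g$ of a
higher category is written $f *_j g$, in diagrammatic order, and an arrow is
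not distinguished from its iterated identities. We write $J^m$ for the nerve of
the contractible groupoid on $\{0, \dots, m\}$ and we put $J = J^1$.

\section{Preliminaries on cellular spaces}\label{sec:1}

This section fixes our conventions and introduces the constructions relative
to a globe which are used everywhere below.

\begin{paragr}
The category $\Theta_0$ is terminal. For $T_1, \dots, T_m$ in $\Theta_{n-1}$,
let $[m](T_1, \dots, T_m)$ be the strict $n$-category with objects
$0, \dots, m$ whose hom from $a$ to $b$ is $T_{a+1} \times \dots \times T_b$ if
$a \le b$ and is empty otherwise. These $n$-categories and the strict functors
between them form the category $\Theta_n$ (see \cite{Berger}).

We write $\E_n$, or $\E$, for the $\infty$-topos of presheaves of spaces on
$\Theta_n$. Its objects are the \emph{cellular spaces} and its discrete objects
are the \emph{cellular sets}. A strict $n$-category is identified with its
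nerve. A simplicial set $K$ is seen as a cellular set by the formula
$K([m](T_1, \dots, T_m)) = K_m$; this preserves limits and colimits.
\end{paragr}

\begin{paragr}
The \emph{suspension} $\Sigma : \E_{n-1} \to \E_n$ is given by
\[
 (\Sigma Y)([m](T_1, \dots, T_m))
   = \ast \amalg Y(T_1) \amalg \dots \amalg Y(T_m) \amalg \ast .
\]
It sends $T$ to $[1](T)$ and it preserves pullbacks. As a functor to bipointed
cellular spaces, it has a right adjoint $(X, a, b) \mapsto X(a,b)$. It
therefore preserves colimits indexed by weakly contractible categories.

The \emph{globes} are the objects $D_k = \Sigma^k \ast$ and their boundaries
are $\partial D_k = \Sigma^k \varnothing$. A \emph{$k$-arrow} of $X$ is a map
$D_k \to X$. Every object $\Sigma^k Y$, and in particular every $D_j$ with
$j \ge k$, comes with a projection to $D_k$. Iterating the right adjoint, we
attach to each $x : \partial D_k \to X$ an object $X(x)$ of $\E_{n-k}$. When
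$x$ is given by a pair $a, b$ of parallel $(k-1)$-arrows, we also write
$X(a,b)$.

For $Y_1, \dots, Y_m$ in $\E_{n-1}$, we set
\[
 [m](Y_1, \dots, Y_m)
  = \Delta^m \times_{(D_1)^m} (\Sigma Y_1 \times \dots \times \Sigma Y_m),
\]
where the $i$-th map $\Delta^m \to D_1$ sends $a$ to $1$ exactly when
$a \ge i$. For representable $Y_i$, this agrees with the previous notation.
\end{paragr}

\begin{paragr}\label{paragr:globe}
We record an elementary observation. Let $Z = \Sigma^r C$, with $C$ strict, and
let $j < r$. For every $x : \partial D_j \to Z$, the category $Z(x)$ is empty,
terminal, or equal to $\Sigma^{r-j} C$. Hence, if $f *_j g$ is defined in $Z$,
then $f$ or $g$ is the identity of a $j$-arrow, and which one can be read off
from the $j$-dimensional sources and targets. When $Z$ is a globe, this holds
for all $j$.
\end{paragr}

\begin{paragr}
The \emph{spine} $I_T \subset T$ is defined by $I_{D_0} = D_0$ and
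\[ I_{[m](T_1, \dots, T_m)} = \Sigma I_{T_1} \vee \dots \vee \Sigma I_{T_m}, \]
where $\vee$ glues the last object of a term to the first object of the next
one. It is an iterated pushout of globes. An \emph{$(\infty,n)$-category} is a
Rezk $\Theta_n$-space \cite{Rezk2}, that is, a cellular space which is local
for the maps $I_T \to T$ and for the maps $\Sigma^k(\{0\} \to J)$,
$0 \le k < n$ (see paragraph 8.1 of \cite{Ara}). We write $L$ for the
reflection onto $(\infty,n)$-categories. A \emph{Rezk equivalence} is a map
inverted by $L$.

The homs of an $(\infty,n)$-category are $(\infty,n-1)$-categories. A map of
$(\infty,n)$-categories is an equivalence as soon as it is an equivalence on
spaces of $k$-arrows for all $k$. The discrete $(\infty,n)$-categories are the
\emph{gaunt} strict $n$-categories, those in which every invertible arrow is
an identity. The objects of $\Theta_n$ are gaunt.
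\end{paragr}

\begin{thm}[Barwick, Schommer-Pries]\label{thm:BSP}
For $0 \le k \le n$, the $\infty$-category of $(\infty,n)$-categories over
$D_k$ is cartesian closed.
\end{thm}

\begin{proof}
This is axiom C.3 of \cite{BSP}. It is verified for Rezk $\Theta_n$-spaces in
the third part of that paper.
\end{proof}

\begin{coro}\label{coro:base}
If $A \to B$ is a Rezk equivalence over $D_k$ and $Y$ is a cellular space over
$D_k$, then $Y \times_{D_k} A \to Y \times_{D_k} B$ is a Rezk equivalence.
\end{coro}

\begin{proof}
The map $L(Y \times_{D_k} A) \to LY \times_{D_k} LA$ is an equivalence when $Y$
and $A$ are representable. Its source preserves colimits in each variable, and
so does its target by the theorem. It is thus always an equivalence.
\end{proof}

\begin{paragr}
Let $A$ be a cellular space over $D_k$. For $X$ in $\E$, we define a cellular
space $\Homi_{D_k}(A, X)$ over $D_k$ by
\[ \Map_{D_k}(Y, \Homi_{D_k}(A, X)) = \Map(Y \times_{D_k} A, X). \]
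We say that $X$ is \emph{fibrewise local} for a map $u$ over $D_k$ if
$\Homi_{D_k}(u, X)$ is an equivalence. This means that $X$ is local for
$Y \times_{D_k} u$ for every $Y$ over $D_k$, or just for every representable
$Y$. By the corollary, an $(\infty,n)$-category is fibrewise local for every
Rezk equivalence over a globe.
\end{paragr}

\begin{paragr}\label{paragr:tensor}
Let $0 \le k < n$ and let $Y$ be a cellular space over $D_k$. For a simplicial
set $K$, we put
\[
 Y \otimes K = Y \times_{D_k} \Sigma^k K
 \quad\text{and}\quad
 Y^\partial = Y \otimes \varnothing = Y \times_{D_k} \partial D_k .
\]
We have $Y \otimes \Delta^0 = Y$ and
$(Y \otimes K) \otimes K' = Y \otimes (K \times K')$. Every cellular space $X$
yields a simplicial space
\[ X\al{Y}_m = \Map(Y \otimes \Delta^m, X), \]
and $\Map(K, X\al{Y}) = \Map(Y \otimes K, X)$ whenever $K$ is weakly
contractible. The functor $X\al{-}$ sends colimits to limits.

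Suppose that $X$ is an $(\infty,n)$-category. Since $\Sigma^k$ sends the spine
of $\Delta^m$ to the spine of $\Sigma^k\Delta^m$, Corollary~\ref{coro:base}
shows that $X\al{Y}$ is a complete Segal space. It also shows that $X\al{-}$
inverts Rezk equivalences. For $k = 0$, we get the $\infty$-category
$\Fun(Y, X)$ of functors and natural transformations. For $k = 1$, the edges
are a special case of Lack's icons \cite{Lack}. The \emph{components} of an
edge of $X\al{Y}$ are its restrictions along the sections $D_k \to Y$. They are
$(k+1)$-arrows of $X$.
\end{paragr}

\section{The whiskering criterion}\label{sec:2}

In this section we prove that fibrewise whiskering generates all the Segal
conditions, and we draw the consequences for the two models compared in
\cite{Ara}.

\begin{paragr}\label{paragr:wk}
For $0 \le k < n$, consider the object
\[ W_k = \Sigma^k [2](D_0, D_{n-k-1}) \]
of $\Theta_n$. Its spine is $V_k = D_{k+1} \amalg_{D_k} D_n$. We regard the
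inclusion
\[ w_k : V_k \to W_k \]
as a map \emph{over $D_{k+1}$}, by means of the map $W_k \to D_{k+1}$ which is
the identity on the first globe and collapses the second one onto its
$k$-dimensional source.

Let $Q$ be the finite simplicial set made of an edge from $0$ to $1$, a
triangle exhibiting a left inverse of this edge and a triangle exhibiting a
right inverse. It is weakly contractible. A Segal space is local for
$\{0\} \to Q$ if and only if it is complete, if and only if it is local for
$\{0\} \to J$ (see Appendix A of \cite{RS} and Section 6 of \cite{Rezk1}). We
regard
\[
 c_k = \Sigma^k(\{0\} \to Q) \quad\text{and}\quad c'_k = \Sigma^k(\{0\} \to J)
\]
as maps over $D_k$.
\end{paragr}

\begin{prop}\label{prop:gen}
Let $\W_n$ be the strongly saturated class of maps of $\E_n$ generated by the
maps $Y \times_{D_{k+1}} w_k$, where $0 \le k < n$ and $Y$ is a cellular space
over $D_{k+1}$. Then $\W_n$ contains $I_T \to T$ for every $T$ in $\Theta_n$.
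\end{prop}

\begin{proof}
We argue by induction on $n$, starting from $n = 0$, where there is nothing to
prove.

Let $\Gamma$ be an object of $\E_n$ over $D_1$ and consider the functor
\[
 \Phi_\Gamma : \E_{n-1} \to \E_n,
 \qquad \Phi_\Gamma(Y) = \Gamma \times_{D_1} \Sigma Y .
\]
We claim that it sends $\W_{n-1}$ into $\W_n$. It preserves colimits as a
functor to objects under $\Phi_\Gamma(\varnothing)$, so that the class
$\Phi_\Gamma^{-1}(\W_n)$ is strongly saturated. The suspension of the map $w_k$
of $\E_{n-1}$ is the map $w_{k+1}$ of $\E_n$, and $\Sigma$ preserves pullbacks.
Therefore
\[
 \Phi_\Gamma(Y \times_{D_{k+1}} w_k) = \Phi_\Gamma(Y) \times_{D_{k+2}} w_{k+1},
\]
and the claim follows. Taking $\Gamma = D_1$, we see that $\Sigma$ itself sends
$\W_{n-1}$ into $\W_n$.

Now let $T = [m](T_1, \dots, T_m)$. By the induction hypothesis, the maps
$\Sigma I_{T_i} \to \Sigma T_i$ are in $\W_n$. It remains to show that
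$\Sigma T_1 \vee \dots \vee \Sigma T_m \to T$ is in $\W_n$. We may assume
$m \ge 2$. Put $T' = [m-1](T_1, \dots, T_{m-1})$ and consider, for $Y$ in
$\E_{n-1}$, the natural map
\[ v_Y : T' \vee \Sigma Y \to [m](T_1, \dots, T_{m-1}, Y). \]
By induction on $m$, it is enough to show that $v_{T_m}$ is in $\W_n$.

Let $T' \to D_1$ be the map sending $m-1$ to $1$ and the other objects to $0$.
Comparing objects and homs, we find
\[ T' \times_{D_1} W_0 = [m](T_1, \dots, T_{m-1}, D_{n-1}). \]
The fibre of $T'$ over $1$ is a point, so that
$T' \times_{D_1} V_0 = T' \vee D_n$. Thus $v_{D_{n-1}}$ is the generator
$T' \times_{D_1} w_0$ of $\W_n$. Every globe of $\Theta_{n-1}$ is a retract of
$D_{n-1}$, and the source and the target of $v$ preserve pushouts. Hence $v_Y$
is in $\W_n$ for $Y = I_{T_m}$.

Finally, the target of $v$ is the functor $\Phi_\Gamma$ for
$\Gamma = [m](T_1, \dots, T_{m-1}, D_0)$, mapped to $D_1$ by sending only $m$
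to $1$. So the source and the target of $v$ both send $I_{T_m} \to T_m$ into
$\W_n$. We conclude by the 2-out-of-3 property.
\end{proof}

\begin{thm}\label{thm:main}
For a cellular space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is an $(\infty,n)$-category;
\item $X$ is fibrewise local for $w_k$ and $c_k$, for $0 \le k < n$;
\item $X$ is fibrewise local for $w_k$ and $c'_k$, for $0 \le k < n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is local for the spine inclusions, then $X\al{D_k}$ is a Segal space, so
that $X$ is local for $c_k$ if and only if it is local for $c'_k$. In
particular, the maps $w_k$, $c_k$ and $c'_k$ are all Rezk equivalences, and (1)
implies (2) and (3) by Corollary~\ref{coro:base}.

Assume (2) or (3). The maps for which $X$ is local form a strongly saturated
class, which contains $\W_n$. By the proposition, $X$ is local for the spine
inclusions. It is then local for every $c'_k$.
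\end{proof}

\begin{rem}\label{rem:variant}
The theorem remains true if $w_{n-1} = \Sigma^{n-1}(\Lambda^2_1 \to \Delta^2)$
is regarded as a map over $D_{n-1}$ rather than over $D_n$. For $n = 1$, this
is the criterion of \cite{RS}. In the proof of Proposition~\ref{prop:gen}, only
the case $n = 1$ has to be changed. For $0 < i < m$, the inclusion
$\Delta^{\{0, \dots, i\}} \vee \Delta^{\{i, \dots, m\}} \to \Delta^m$ is a
retract of $\Delta^m \times (\Lambda^2_1 \to \Delta^2)$. The section sends $a$
to $(a, 0)$, $(a, 1)$ or $(a, 2)$ according as $a < i$, $a = i$ or $a > i$, and
the retraction sends $(a,0)$, $(a,1)$ and $(a,2)$ to $\min(a,i)$, $i$ and
$\max(a,i)$.
\end{rem}

\begin{thm}\label{thm:qcat}
A cellular set $X$ is an $n$-quasi-category if and only if, for
$0 \le k < n$, the maps
\[
 \Homi_{D_{k+1}}(W_k, X) \to \Homi_{D_{k+1}}(V_k, X)
 \quad\text{and}\quad
 \Homi_{D_k}(\Sigma^k J, X) \to D_k \times X
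\]
are trivial fibrations.
\end{thm}

\begin{proof}
Let $u : A \to B$ be one of the maps $w_k$, $c'_k$, and let $D$ be the globe
over which it lies. The map $\Homi_D(u, X)$ is a trivial fibration if and only
if $X$ has the extension property with respect to the monomorphisms
\begin{equation}\tag{$*$}
 (Y \times_D B) \amalg_{Y \times_D A} (Y' \times_D A) \to Y' \times_D B,
\end{equation}
where $Y \to Y'$ is a monomorphism of cellular sets over $D$. By Theorem 8.4 of
\cite{Ara}, the weak equivalences of the model category of
$n$-quasi-categories are the Rezk equivalences between cellular sets.
Corollary~\ref{coro:base} then shows that $Y \times_D u$ and $Y' \times_D u$
are trivial cofibrations, and hence so is $(*)$. The condition is thus
necessary.

Conversely, assume that it holds. The case of $c'_0$ and the symmetry of $J$
show that both evaluations $\Homi(J, X) \to X$ are trivial fibrations. By a
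theorem of Cisinski \cite{Cisinski} (Theorem 2.14 of \cite{Ara}, with no
generators), $X$ is fibrant in the model category attached to the smallest
$\Theta_n$-localizer. In this model category, $C \times J^\bullet$ is a
cosimplicial resolution of any cellular set $C$, because $J^m \to D_0$ is a
trivial fibration (Corollary 6.6 of \cite{Ara}). So
$\Hom(C \times J^\bullet, X)$ is the derived mapping space from $C$ to $X$.

Let $\widetilde X$ be the simplicial presheaf
$T \mapsto \Hom(T \times J^\bullet, X)$. It is injectively fibrant by
Propositions 2.19 and 2.23 of \cite{Ara}. Therefore
\[ \Map(C, \widetilde X) \simeq \Hom(C \times J^\bullet, X) \]
for every cellular set $C$. Let $T$ be a representable over $D$. Taking for
$Y \to Y'$ the latching maps of $T \times J^\bullet$, we see that
$\Hom((T \times_D u) \times J^\bullet, X)$ is a trivial fibration of simplicial
sets. Thus $\widetilde X$ is fibrewise local for $u$, and it is an
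$(\infty,n)$-category by Theorem~\ref{thm:main}.

It follows that $X$ is local, in the derived sense, for the spine inclusions
and for the maps $c'_k$. These generate the localizer of $n$-quasi-categories,
and Proposition A.9 of \cite{Ara} shows that $X$ is an $n$-quasi-category.
\end{proof}

\section{Rezk types for a disk}\label{sec:3}

We now read Theorem~\ref{thm:main} in homotopy type theory, which has a model
in $\E$ by \cite{Shulman}. A closed type denotes a cellular space and a family
of types denotes a map.

\begin{paragr}
For $0 \le k < n$ and $d : D_k$, let $\mathbb{I}_d$ be the fibre at $d$ of the
projection $D_{k+1} = \Sigma^k\Delta^1 \to D_k$. The functor $\Sigma^k$
preserves pullbacks and unions of two subobjects. Hence the order of
$\Delta^1$ makes $\mathbb{I}_d$ a totally ordered set with endpoints $0_d$ and
$1_d$, and $0_d = 1_d$ holds exactly when $d$ lies in $\partial D_k$. This
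tower of intervals is Joyal's generic disk \cite{Joyal}. It consists of
finitely many families of sets, relations and constants.

For a finite simplicial set $K$, the fibre at $d$ of $\Sigma^k K$ is the shape
obtained by building $K$ from the interval $\mathbb{I}_d$. For instance,
$\Delta^2$ gives the set of pairs $(t, s)$ with $s \le t$, and $\Lambda^2_1$
gives the pairs such that $s = 0_d$ or $t = 1_d$.

Let $\mathbb{B}_d$ be the fibre at $d$ of $D_n \to D_k$ and let
$\pi : \mathbb{B}_d \to \mathbb{I}_d$ be the projection. By definition, $W_k$
is the pullback $\Sigma^k\Delta^2 \times_{D_{k+1}} D_n$ along the coordinate
$s$, and it is mapped to $D_{k+1}$ by the coordinate $t$. The fibre of $w_k$ at
$(d, t)$ is therefore the inclusion
\[
 V(d,t) = \{ x \in W(d,t) \mid \pi x = 0_d \text{ or } t = 1_d \}
 \ \subset\
 W(d,t) = \{ x : \mathbb{B}_d \mid \pi x \le t \}.
\]
\end{paragr}

\begin{paragr}
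We call a type $X$ an \emph{$n$-Rezk type} if, for $0 \le k < n$ and all
$d : D_k$, the following two axioms hold:
\begin{enumerate}
\item for all $t : \mathbb{I}_d$, the restriction map
  $(W(d,t) \to X) \to (V(d,t) \to X)$ is an equivalence;
\item the source map, from the type of paths $\mathbb{I}_d \to X$ equipped with
  a left inverse and a right inverse to the type $X$, is an equivalence.
\end{enumerate}
\end{paragr}

\begin{coro}\label{coro:types}
A closed type is an $n$-Rezk type in the model $\E$ if and only if it denotes
an $(\infty,n)$-category. In this case, it is a Rezk type in the sense of Riehl
and Shulman for each of the intervals $\mathbb{I}_d$.
\end{coro}

\begin{proof}
If a family $A(d)$ denotes $A \to D_k$, then the family $A(d) \to X$ denotes
$\Homi_{D_k}(A, X)$. The two axioms are thus condition (2) of
Theorem~\ref{thm:main}. The last assertion says that $X$ is fibrewise local for
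$\Sigma^k(\Lambda^2_1 \to \Delta^2)$ and $c_k$ over $D_k$, which holds by
Corollary~\ref{coro:base}.
\end{proof}

The converse of the last assertion is false.

\begin{prop}
Suppose $n \ge 2$. There is a cellular set which is a Rezk type for each of the
intervals $\mathbb{I}_d$ and which is not an $(\infty,n)$-category.
\end{prop}

\begin{proof}
Let $Z = [2](D_0, D_1)$ and let $\beta$ be its non-trivial $2$-arrow from the
object $0$ to the object $2$. Let $X \subset Z$ consist of the maps $T \to Z$
whose image does not contain $\beta$. Then $X$ is a proper subobject of $Z$
containing its spine, so it is not an $(\infty,n)$-category.

Let $T$ be a representable over $D_k$. Every map $T \otimes Q \to Z$ factors
through $T$, so $X$ is fibrewise local for $c_k$. Since $Z$ is an
$(\infty,n)$-category, it remains to see that if a map
$F : T \otimes \Delta^2 \to Z$ hits $\beta$, then so does its restriction to
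$T \otimes \Lambda^2_1$. A $2$-arrow outside $T \otimes \Lambda^2_1$ exists only
for $k \le 1$, and it has the form $(\gamma, 02)$. We have
\[ (\gamma, 02) = (\gamma, 01) *_k (b, 12), \]
where $b$ is the $k$-dimensional target of $\gamma$. Assume that $F$ sends this
arrow to $\beta$. If $k = 1$, one of the two factors is sent to $\beta$. If
$k = 0$, the first factor is sent to a non-trivial $2$-arrow, which ends at the
object $2$. The second factor is then sent to an identity, and the first one to
$\beta$.
\end{proof}

\section{On the parameters of a finite axiomatization}\label{sec:4}

Joyal's criterion uses the ordinary internal $\Hom$, whereas ours uses internal
$\Hom$'s over globes. This section shows that no better choice of axioms can
remove the difference.

\begin{paragr}
A cellular set is \emph{finite} if it is a quotient of a finite sum of
representables. It then has finitely many arrows in each dimension. A
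\emph{finite axiomatization over $D_k$} is a finite set $S$ of maps between
finite cellular sets over $D_k$ such that the $(\infty,n)$-categories are
exactly the cellular spaces which are fibrewise local for all the maps in $S$.
The elements of $S$ are then Rezk equivalences.
\end{paragr}

\begin{paragr}
Until Theorem~\ref{thm:sharp}, we assume $0 \le k \le n-2$. We choose an
integer $M \ge 2$ and we put $Z = \Sigma^{k+1}\Delta^M$. A \emph{chain} in a
strict $n$-category $C$ is a map $Z \to C$, that is, a sequence of $M$ arrows of
dimension $k+2$ which are composable in dimension $k+1$. Chains have sources
and targets in dimensions $j \le k$, and they can be composed termwise in these
dimensions. Every $k$-arrow defines a constant chain. By
paragraph~\ref{paragr:globe}, we have the following property:
\begin{equation}\tag{$**$}
 \text{if $\id_Z = \sigma *_j \sigma'$ with $j \le k$, then $\sigma = \id_Z$ or
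 $\sigma' = \id_Z$.}
\end{equation}

Let $T$ be a representable over $D_k$ and put $H = \Homi_{D_k}(T, Z)$. This
cellular set is an $(\infty,n)$-category by Corollary~\ref{coro:base}, and hence
a gaunt strict $n$-category. Let
\[ F : T \times_{D_k} H \to Z \]
be the evaluation. We call a $k$-arrow $y$ of $H$ \emph{bad} if there is a
chain $\tau$ in $T$, with the same image as $y$ in $D_k$, such that
$F(\tau, y) = \id_Z$.
\end{paragr}

\begin{lemma}\label{lemma:bad}
\leavevmode
\begin{enumerate}
\item Let $(\tau, \eta)$ be a chain in $T \times_{D_k} H$ such that
  $F(\tau, \eta) = \id_Z$. Then either the $k$-dimensional source of $\eta$ is
  bad, or $\eta$ takes at least $M+1$ values on $(k+1)$-arrows.
\item If a composite $y' *_j y''$ of $k$-arrows of $H$, with $j < k$, is bad,
  then $y'$ or $y''$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be the $k$-dimensional source of $\eta$ and let $t$ be the
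$k$-dimensional target of $\tau$. Every chain in $D_k$ is constant, so that
$\tau$, $\eta$, $y$ and $t$ have the same image in $D_k$, and
\[ (\tau, \eta) = (\tau, y) *_k (t, \eta). \]
By $(**)$, either $F(\tau, y) = \id_Z$, and $y$ is bad, or
$F(t, \eta) = \id_Z$. In the second case, $\eta$ separates the $M+1$
non-trivial $(k+1)$-arrows of $Z$.

(2) Suppose $F(\tau, y' *_j y'') = \id_Z$. By paragraph~\ref{paragr:globe}, the
image in $D_k$ of one of the two factors is the identity of a $j$-arrow. By
symmetry, we may assume that this factor is $y''$. If $t$ is the
$j$-dimensional target of $\tau$, then
\[ (\tau, y' *_j y'') = (\tau, y') *_j (t, y'') \]
in $T \times_{D_k} H$. The chain $(t, y'')$ is constant, so $(**)$ gives
$F(\tau, y') = \id_Z$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $0 \le k \le n$. There is a finite axiomatization over $D_k$ if and only if
$k \ge n-1$.
\end{thm}

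\begin{proof}
For $j \le k$, a map over $D_j$ can be seen as a map over $D_k$ through an
inclusion $D_j \to D_k$, and this does not change the fibrewise local objects.
So Theorem~\ref{thm:main} and Remark~\ref{rem:variant} give a finite
axiomatization when $k \ge n-1$.

Suppose that $k \le n-2$ and that $S$ is a finite axiomatization over $D_k$.
Choose $M \ge 2$ such that the target of each element of $S$ has at most $M$
arrows of dimension $k+1$. Let $X \subset Z$ consist of the maps $T \to Z$
having no section. Since $Z$ is representable, a map of cellular sets
$Y \to Z$ lands in $X$ if and only if it has no section. The subobject $X$ is
proper and contains the spine of $Z$, so it is not an $(\infty,n)$-category. We
get a contradiction by showing that it is fibrewise local for every $A \to B$
in $S$.

Let $T$ be a representable over $D_k$. A map $T \times_{D_k} A \to X$ extends
uniquely to a map $T \times_{D_k} B \to Z$, and we must show that the extension
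has no section. It corresponds to a map $B \to H$ which sends no $k$-arrow of
$A$ to a bad arrow.

Let $H'$ consist of the arrows $D_j \to H$ such that no composite
$D_k \to D_j \to H$ is bad. These arrows are stable under sources, targets and
identities, and they are stable under composition by the second part of the
lemma. So $H'$ is a sub-$n$-category of $H$. It is gaunt and hence local for
$A \to B$. As $A$ is sent to $H'$, so is $B$.

A section of $T \times_{D_k} B \to Z$ would give a chain $(\tau, \eta)$ with
$F(\tau, \eta) = \id_Z$ and with $\eta$ factoring through $B$. The
$k$-dimensional source of $\eta$ would not be bad, and $\eta$ would take at most
$M$ values on $(k+1)$-arrows. This contradicts the first part of the lemma.
\end{proof}

\section{Fibrations}\label{sec:5}

This section compares two notions of cocartesian fibration. The first is the
usual one, stated arrow by arrow. The second is the one-dimensional notion of
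\cite{BW}, applied to each interval of the disk.

\begin{paragr}\label{paragr:cocart}
Let $p : E \to B$ be a map of $(\infty,n)$-categories and let $0 \le k < n$. A
$(k+1)$-arrow $f : a \to b$ of $E$ is \emph{weakly cocartesian} if, for every
$k$-arrow $c$ parallel to $a$ and $b$, composition with $f$ induces an
equivalence
\[ \kappa : E(b, c) \to E(a, c) \times_{B(pa, pc)} B(pb, pc). \]
The \emph{whiskerings} of $f$ are the $(k+1)$-arrows obtained from $f$ by
composing any number of times, on either side, with $k$-arrows in dimensions
$j < k$. We call $f$ \emph{cocartesian} if all its whiskerings are weakly
cocartesian. We say that $p$ has \emph{enough cocartesian $(k+1)$-arrows} if
every $(k+1)$-arrow of $B$ has a cocartesian lift with any prescribed lift of
its source.

Weakly cocartesian lifts are essentially unique. Hence, if $p$ has enough
cocartesian $(k+1)$-arrows, every weakly cocartesian $(k+1)$-arrow is
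cocartesian. Moreover, every base change of $p$ then has enough cocartesian
$(k+1)$-arrows, and these are the arrows whose image in $E$ is cocartesian.
\end{paragr}

\begin{paragr}\label{paragr:formula}
We need a description of $\Fun(\Sigma S, X)$, for $S$ a globe and $X$ a higher
category. An object is given by two objects $a_0, a_1$ and a map
$u : S \to X(a_0, a_1)$. The triangulation of $\Delta^1 \times \Delta^1$ pulls
back to a decomposition
\[ \Sigma S \times \Delta^1 = [2](S, D_0) \amalg_{\Sigma S} [2](D_0, S). \]
So, for a second object $v : S \to X(b_0, b_1)$, the Segal conditions give
\[
 \Map(u, v) \simeq
 X(a_0, b_0)^\simeq \times_{\Map(S, X(a_0, b_1))} X(a_1, b_1)^\simeq ,
\]
where $(-)^\simeq$ is the space of objects. In the same way, the triangulation
of $\Delta^1 \times \Delta^2$ shows that precomposition with an edge of
components $(f_0, f_1)$ acts on the three terms of this formula by
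precomposition with $f_0$, $f_0$ and $f_1$. In particular, an edge with
invertible components is invertible.
\end{paragr}

\begin{prop}\label{prop:fib}
Let $p : E \to B$ be a map of $(\infty,n)$-categories and let $0 \le k < n$.
The following are equivalent:
\begin{enumerate}
\item $p$ has enough cocartesian $(k+1)$-arrows;
\item for every representable $T$ over $D_k$, the functor
  $E\al{T} \to B\al{T}$ is a cocartesian fibration of $\infty$-categories, and
  restriction along maps $T' \to T$ of representables preserves cocartesian
  edges.
\end{enumerate}
If they hold, then every cellular space $Y$ over $D_k$ has the following
property:
\begin{itemize}
\item[(P)] $E\al{Y} \to B\al{Y}$ is a cocartesian fibration, and an edge is
  cocartesian if and only if all its components are cocartesian arrows.
\end{itemize}
\end{prop}

\begin{proof}
Assume (1). We prove (P) for all $Y$, which implies (2). Restriction preserves
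edges with cocartesian components. A limit of cocartesian fibrations along
functors preserving cocartesian edges is a cocartesian fibration, whose
cocartesian edges are detected termwise. Since a section of a colimit comes
from one of its terms, (P) is stable under colimits.

Let $Y$ be a globe. If $Y \to D_k$ factors through $\partial D_k$, then
$E\al{Y}$ and $B\al{Y}$ are groupoids and $Y$ has no section, so (P) holds.
Otherwise $Y = \Sigma^k C$ with its canonical projection, where $C$ is a globe.
Then $Y \otimes K = \Sigma^k(C \times K)$, so that $E\al{Y}$ lies over the space
of maps $x : \partial D_k \to E$, with fibres $\Fun(C, E(x))$. It suffices to
show that
\[ \Fun(C, E(x)) \to \Fun(C, B(px)) \]
has enough lifts with weakly cocartesian components and that these are
cocartesian edges. This is clear for $C = D_0$. Suppose $C = \Sigma S$, and let
us be given $u : S \to E(x)(a_0, a_1)$ and an edge with source $pu$. Choose
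weakly cocartesian lifts $f_i : a_i \to b_i$ of its components. The composite of
$u$ with $f_1$ factors through $f_0$, compatibly with the given factorization
in $B$, and this provides a lift with components $(f_0, f_1)$. For any edge with
such components, precomposition is, on each of the three terms of the formula of
paragraph~\ref{paragr:formula}, a base change of the corresponding map for $B$.
The edge is thus cocartesian.

So (P) holds for spines. Let $T$ be representable. We have
$E\al{T} \simeq E\al{I_T}$, and likewise for $B$. A section $D_k \to T$ is a
composite of arrows of $I_T$ of dimension at most $k$. By
paragraph~\ref{paragr:globe}, exactly one of them is a section. Every component
of an edge of $E\al{T}$ is hence a whiskering of a component of its restriction
to $I_T$. This gives (P) for $T$, and then for all $Y$ by taking colimits.

Assume (2), and let $f : a \to b$ be a cocartesian edge of $E\al{D_k}$. We have
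to show that $f$ is a cocartesian arrow. For $j < k$, let $T$ be the pasting
scheme made of two $k$-arrows composable in dimension $j$, mapped to $D_k$ by
collapsing one of them. Then
\[ E\al{T} \simeq E\al{D_k} \times_{\Map(D_j, E)} \Map(D_k, E), \]
and the last two terms are groupoids. So $f$ and a whisker define a cocartesian
edge of $E\al{T}$. Restricting it along the composite $D_k \to T$, we see that
the whiskerings of $f$ are again cocartesian edges. It is thus enough to show
that $f$ is weakly cocartesian.

Let $S$ be a globe of $\Theta_{n-k-1}$ and put $T = \Sigma^{k+1} S$. A map from
$S$ to the target of $\kappa$ amounts to an object $u$ of $E\al{T}$, with
components $a$ and $c$, and an edge out of $pu$ with components
$(pf, \id_{pc})$. The fibre of $\Map(S, \kappa)$ at this point is the space of
lifts of this edge with source $u$ and components $(f, \id_c)$. By (2), the
components of a cocartesian lift are cocartesian edges. Conversely, a lift with
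such components is cocartesian, since it differs from a cocartesian lift by an
edge with invertible components. Our fibre is therefore a fibre of the map from
the space of cocartesian lifts of the edge to the space of pairs of cocartesian
lifts of its components. Both spaces are contractible, and so $\kappa$ is an
equivalence.
\end{proof}

\begin{paragr}\label{paragr:fibration}
Let $p : E \to B$ be any map of cellular spaces and let $T$ be a representable
over $D_k$. An edge of $E\al{T}$ is \emph{stably cocartesian} if each of its
restrictions $f$ along a map of representables $T' \to T$ has the following
property: every lifting problem of $\Lambda^2_0 \to \Delta^2$ against
$E\al{T'} \to B\al{T'}$ whose edge $01$ is $f$ has a contractible space of
solutions. We call $p$ a \emph{fibration} if:
\begin{enumerate}
\item $p$ is right orthogonal to the maps $T \times_{D_{k+1}} w_k$ and
  $T \times_{D_k} c_k$, for all $k$ and $T$;
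\item for all $k$ and $T$, every edge of $B\al{T}$ has a stably cocartesian lift
  with any prescribed lift of its source;
\item for $k = n-1$, all the edges of $E\al{T}$ are stably cocartesian.
\end{enumerate}
These conditions are stable under base change, and they are the interpretations
of finitely many sentences of the type theory. The first is the relative form
of the definition of an $n$-Rezk type. The second says that, for all $d$, the
family has cocartesian lifts of paths $\mathbb{I}_d \to B$ in the sense of
\cite{BW}. The third says that it is covariant in the last direction.

When $B$ is an $(\infty,n)$-category, Theorem~\ref{thm:main} and
Proposition~\ref{prop:fib} show that $p$ is a fibration if and only if $E$ is an
$(\infty,n)$-category, $p$ has enough cocartesian arrows in every dimension, and
all the $n$-arrows of $E$ are cocartesian.

We fix a notion of smallness, and we let $\U$ be the subobject of the object
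classifier of $\E$ such that $\U(T)$ is the space of small fibrations over $T$.
\end{paragr}

\begin{thm}\label{thm:universe}
The cellular space $\U$ is the $(\infty,n)$-category of small
$(\infty,n-1)$-categories, with its arrows of even dimension reversed. For every
cellular space $B$, the space $\Map(B, \U)$ is the space of fibrations over $B$
with small fibres.
\end{thm}

\begin{proof}
After reversing the arrows of even dimension, the description of fibrations
over an $(\infty,n)$-category that we have just given is the unfolded form of
the inductive definition of $(n-1)$-cocartesian fibrations in Section 5 of
\cite{Nuiten}. (That definition asks composition to preserve cocartesian arrows.
This is equivalent to stability under whiskering, by the interchange law.)
Theorems A and C of \cite{Nuiten} state that the $(n-1)$-cocartesian fibrations
over an $(\infty,n)$-category $C$ correspond, naturally in $C$, to the functors
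from $C$ to the $(\infty,n)$-category of $(\infty,n-1)$-categories.

Taking $C$ representable gives the first assertion. Taking $C = \U$, in a larger
universe, shows that the tautological family over $\U$ is a fibration. So are
then its base changes. Conversely, a fibration over $B$ restricts to a
fibration over every representable, so that its classifying map factors through
$\U$.
\end{proof}

\section{Directed univalence}\label{sec:6}

Our last goal is to compute the type of paths $\mathbb{I}_d \to \U$. In the
whole section, $k$ is an integer with $0 \le k < n$ and $T$ is a representable
over $D_k$. We put $T^+ = T \otimes \Delta^1$, so that a path in context $T$ is a
fibration over $T^+$.

\begin{paragr}
The gaunt $n$-category $T^+$ lies over $D_{k+1}$. It contains two copies
$T \otimes \{0\}$ and $T \otimes \{1\}$ of $T$, whose intersection is
$T^\partial$. For $Y$ over $T^+$, we write $Y_0$ and $Y_1$ for the restrictions
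to these copies. The arrows of $Y$ of dimension less than $k$ lie in both. Those
of dimension $k$ lie in at least one of them. An arrow lying in neither has
dimension greater than $k$, its $k$-dimensional source lies only in $Y_0$ and its
$k$-dimensional target lies only in $Y_1$. We call such a pair of parallel
$k$-arrows a \emph{crossing pair}.

Let $A$ and $B$ be fibrations over $T$. A map $\varphi : A \to B$ over $T$ is
\emph{admissible} if it is an equivalence over $T^\partial$ and preserves the
cocartesian arrows of dimension greater than $k$.
\end{paragr}

\begin{paragr}\label{paragr:transport}
Let $E$ be a fibration over $T^+$. The composite
\[
 E \otimes \Delta^1 \to T \otimes (\Delta^1 \times \Delta^1)
   \xrightarrow{\ \max\ } T^+
\]
is an edge of $T^+\al{E}$. By Proposition~\ref{prop:fib}, it has an essentially
unique cocartesian lift $h : E \otimes \Delta^1 \to E$ with source $\id_E$. The
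target of $h$ is a map $r : E \to E_1$ over $T$. On $E_1$, the edge of the base
is degenerate, so that $h$ is constant and $r$ is the identity. The
\emph{transport} of $E$ is the restriction
\[ \operatorname{tr}(E) : E_0 \to E_1 \]
of $r$. It is the identity over $T^\partial$.
\end{paragr}

\begin{paragr}
Conversely, let $\varphi : A \to B$ be a map between fibrations over $T$ which
is an equivalence over $T^\partial$. We define $G = G(\varphi)$ over $T^+$ by
\[
 \Map_{T^+}(Y, G) = \Map_T(Y, B) \times_{\Map_T(Y_0, B)} \Map_T(Y_0, A).
\]
In type theory, this is the family
$G(t) = \sum_{b : B} \bigl((t = 0_d) \to \varphi^{-1}(b)\bigr)$. It comes with a
map $q : G \to B$. We have $G_0 = A$, and $q$ restricts to $\varphi$ on it.
Since $\varphi$ is an equivalence over $T^\partial$, the map $q$ identifies
$G_1$ with $B$. We thus regard $A$ and $B$ as subobjects of $G$.
\end{paragr}

\begin{lemma}\label{lemma:homs}
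The cellular space $G$ is an $(\infty,n)$-category. Let $a$ and $b$ be parallel
$k$-arrows of $G$. If $b$ lies in $B$, then $q : G(a, b) \to B(qa, b)$ is an
equivalence, lying over an isomorphism between homs of $T^+$ and of $T$.
Otherwise, $G(a, b)$ is $A(a, b)$ if $a$ lies in $A$, and is empty if not.
\end{lemma}

\begin{proof}
The functor $Y \mapsto Y_0 = Y \times_{D_{k+1}} D_k$ preserves Rezk
equivalences by Corollary~\ref{coro:base}. So $G \to T^+$ is right orthogonal to
Rezk equivalences, which gives the first assertion. Suppose that $(a, b)$ is a
crossing pair. A map $S \to G(a, b)$ is a map $Y = \Sigma^{k+1} S \to G$ with
prescribed boundary, and $Y_0$ is the $k$-dimensional source of $Y$. By
definition of $G$, it amounts to a map $Y \to B$ with boundary
$(\varphi a, b)$. In the remaining cases, either all the arrows from $a$ to $b$
lie over a single copy of $T$, or there is no such arrow in $T^+$.
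\end{proof}

\begin{prop}\label{prop:glue}
The map $p : G \to T^+$ is a fibration if and only if $\varphi$ is admissible.
In this case, a $(k+1)$-arrow $f$ of $G$ which does not lie in $A$ is
cocartesian as soon as $qf$ is.
\end{prop}

\begin{proof}
Note first that an arrow over $T^\partial$ is cocartesian in $A$ if and only if
it is cocartesian in $B$, by paragraph~\ref{paragr:cocart}. We call an arrow $f$
of $G$ \emph{good} in the following two cases:
\begin{itemize}
\item $f$ has dimension at most $k$ and is cocartesian in a copy, $A$ or $B$,
  containing it;
\item $f$ has dimension greater than $k$, the arrow $qf$ is cocartesian in $B$
  and, if $f$ lies in $A$, it is cocartesian in $A$.
\end{itemize}
Good arrows are stable under whiskering. In the first case, this is because the
whiskers lie over $T^\partial$. In the second case, it is because a composite
lies in $A$ only if both factors do (paragraph~\ref{paragr:globe}).

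Let us show that a good $(l+1)$-arrow $f : a \to b$ is weakly cocartesian, and
hence cocartesian. Fix an $l$-arrow $c$ parallel to $a$ and $b$, and consider
\[ \kappa : G(b, c) \to G(a, c) \times_{T^+(pa, pc)} T^+(pb, pc). \]

Suppose $l > k$. Everything takes place in the hom between the $k$-dimensional
source and target of $f$. By Lemma~\ref{lemma:homs}, $\kappa$ is the analogous
map for $qf$ in $B$ or for $f$ in $A$.

Suppose $l = k$. If $c$ lies in $B$, the lemma identifies $\kappa$ with the
analogous map for $qf$ in $B$. If not, either $b$ lies in $A$, and $\kappa$ is
the analogous map for $f$ in $A$, or its source and its target are empty.

Suppose $l < k$. If $b$ and $c$ have the same image in $D_{k+1}$, then
$T^+(pb, pc)$ lies in $T^\partial$, and $\kappa$ is the analogous map in a copy
containing $f$. Otherwise, we may assume that $T^+(pb, pc)$ is not empty. By
paragraph~\ref{paragr:globe}, $f$ then lies over $T^\partial$, so it is
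cocartesian in both $A$ and $B$. Hence $\kappa$ is an equivalence over each of
the two copies of $T$. It is in particular an equivalence on the arrows coming
from arrows of $G$ of dimension at most $k$. The remaining arrows lie in the
homs between crossing pairs. On these, the lemma identifies $\kappa$ with the
analogous map for $f$ in $B$. So $\kappa$ is an equivalence on all spaces of
arrows.

Now assume that $\varphi$ is admissible. An arrow of $T \otimes \{0\}$ has
cocartesian lifts in $A$, and these are good. The same holds for
$T \otimes \{1\}$ and $B$. Any other arrow of $T^+$ has good lifts, obtained by
lifting in $B$ and applying the lemma. All the $n$-arrows of $G$ are good. So
$p$ is a fibration, and the last assertion of the statement holds.

Conversely, assume that $p$ is a fibration. Let $f$ be a cocartesian
$(l+1)$-arrow of $A$ with $l \ge k$; we may assume that it does not lie over
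$T^\partial$. It is cocartesian in $G$. If $l = k$, the above identification of
$\kappa$, for $c$ in $B$, shows that $\varphi f$ is weakly cocartesian. If
$l > k$, let $y$ be the $k$-dimensional target of $f$ and let
$g : y \to \varphi y$ be the arrow of $G$ such that $qg$ is the identity. The
whiskering $f *_k g$ is cocartesian and lies in the hom between a crossing pair.
By the lemma, $q(f *_k g) = \varphi f$ is weakly cocartesian. In both cases,
$\varphi f$ is cocartesian since $B$ is a fibration.
\end{proof}

\begin{thm}\label{thm:dua}
Transport is an equivalence from the space $\Map(T \otimes \Delta^1, \U)$ to the
space of triples $(A, B, \varphi)$, where $A$ and $B$ are small fibrations over
$T$ and $\varphi : A \to B$ is admissible. Its inverse is
$\varphi \mapsto G(\varphi)$.
\end{thm}

\begin{proof}
Let $E$ be a fibration over $T^+$. The map $r : E \to E_1$ and the identity of
$E_0$ define a map $\eta : E \to G(\operatorname{tr} E)$, naturally in $E$, with
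$q\eta = r$. It is the identity over both copies of $T$. By
Lemma~\ref{lemma:homs}, to see that it is an equivalence we only have to check
that
\[ r : E(a, b) \to E_1(ra, b) = E(ra, b) \]
is an equivalence for every crossing pair $(a, b)$. Let $x$ be the common
boundary of $a$ and $b$. The edge $h$ induces a natural transformation from the
identity of $E(x)$ to $r$. Its component $h_b$ is the identity. By naturality,
the above map followed by composition with $h_a : a \to ra$ is the identity of
$E(a, b)$. Now $h_a$ is cocartesian, and composition with its image in $T^+$ is
an isomorphism between the relevant homs of $T^+$. So composition with $h_a$ is
an equivalence, and so is $\eta$. By Proposition~\ref{prop:glue}, this also
shows that $\operatorname{tr}(E)$ is admissible.

Conversely, let $\varphi$ be admissible. Then $G = G(\varphi)$ is a fibration by
Proposition~\ref{prop:glue}. Map $Y = G \otimes \Delta^1$ to $T^+$ as in
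paragraph~\ref{paragr:transport}. We have $Y_0 = G_0 \otimes \{0\} = A$. Hence
the composite $Y \to G \to B$ and the identity of $A$ define a map
$h : G \otimes \Delta^1 \to G$, naturally in $\varphi$. It is an edge from
$\id_G$ to $q$. Each of its components is an identity, or else does not lie in
$A$ and is sent by $q$ to an identity. So $h$ is the cocartesian lift, by
Propositions~\ref{prop:glue} and~\ref{prop:fib}. Thus $r = q$ and
$\operatorname{tr}(G(\varphi)) = \varphi$, naturally in $\varphi$.
\end{proof}

\begin{paragr}
Let $\U_k \subset \U$ classify the fibrations in which all the arrows of
dimension greater than $k$ are cocartesian. These are the fibrations which are
covariant in the directions $k, \dots, n-1$. The points of $\U_k$ are the small
$(\infty,k)$-categories, and $\U_{n-1} = \U$. For $A, B : \U_k$ and $d : D_k$, we
write $\hom_d(A, B)$ for the type of paths $\mathbb{I}_d \to \U_k$ from $A$ to
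$B$.
\end{paragr}

\begin{coro}\label{coro:dua}
The following sentence holds in the model $\E$: for all $d : D_k$ and all
$A, B : \U_k$, transport is an equivalence
\[
 \hom_d(A, B) \simeq
 \sum_{\varphi : A \to B}
   \bigl( (0_d = 1_d) \to \mathrm{isEquiv}(\varphi) \bigr).
\]
\end{coro}

\begin{proof}
It suffices to compare sections over a representable $T \to D_k$. The
proposition $0_d = 1_d$ defines $T^\partial$. A section of the right-hand side is
thus a map $A \to B$ over $T$ which is an equivalence over $T^\partial$. Such a
map is admissible, since all the arrows of $B$ of dimension greater than $k$ are
cocartesian. All the arrows of $G(\varphi)$ of dimension greater than $k$ are
then good, so that $G(\varphi)$ is classified by $\U_k$. The result follows from
Theorem~\ref{thm:dua}.
\end{proof}

\begin{rem}
For $k = 0$, the proposition $0_d = 1_d$ is false and we get
$\hom(A, B) \simeq (A \to B)$. When $n = 1$, this is the directed univalence of
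the universe of spaces, as in \cite{GWB1} and \cite{CRS}. For $k = 1$ and
$T = D_1$, the corollary identifies the $2$-arrows between two functors with the
maps between the associated fibrations over $\Delta^1$ which are the identity on
both fibres.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ara}
D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory
\textbf{14} (2014), 701--749.

\bibitem{BSP}
C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher
categories}, J. Amer. Math. Soc. \textbf{34} (2021), 1011--1058.

\bibitem{Berger}
C.~Berger, \emph{Iterated wreath product of the simplex category and iterated
loop spaces}, Adv. Math. \textbf{213} (2007), 230--270.

\bibitem{BW}
U.~Buchholtz and J.~Weinberger, \emph{Synthetic fibered $(\infty,1)$-category
theory}, High. Struct. \textbf{7} (2023), 74--165.

\bibitem{CRS}
E.~Cavallo, E.~Riehl and C.~Sattler, \emph{Directed univalence for simplicial
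objects in an $\infty$-topos}, arXiv:2607.02420.

\bibitem{Cisinski}
D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types
d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem{CN}
D.-C.~Cisinski and H.~K.~Nguyen, \emph{The universal coCartesian fibration},
arXiv:2210.08945.

\bibitem{FM}
E.~Finster and S.~Mimram, \emph{A type-theoretical definition of weak
$\omega$-categories}, arXiv:1706.02866.

\bibitem{GWB1}
D.~Gratzer, J.~Weinberger and U.~Buchholtz, \emph{Directed univalence in
simplicial homotopy type theory}, arXiv:2407.09146.

\bibitem{GWB2}
D.~Gratzer, J.~Weinberger and U.~Buchholtz, \emph{The $\infty$-category of
$\infty$-categories in simplicial type theory}, arXiv:2602.02218.

\bibitem{Joyal}
A.~Joyal, \emph{Disks, duality and $\Theta$-categories}, preprint, 1997.

\bibitem{Lack}
S.~Lack, \emph{Icons}, Appl. Categ. Structures \textbf{18} (2010), 289--307.

\bibitem{Loubaton}
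F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories},
arXiv:2406.05425.

\bibitem{Lurie}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton
University Press, 2009.

\bibitem{Maehara}
Y.~Maehara, \emph{Inner horns for $2$-quasi-categories}, Adv. Math.
\textbf{363} (2020), 107003.

\bibitem{Nuiten}
J.~Nuiten, \emph{On straightening for Segal spaces}, Compos. Math.
\textbf{160} (2024); arXiv:2108.11431.

\bibitem{PS}
L.~Pugh and J.~Sterling, \emph{When is the partial map classifier a
Sierpi\'nski cone?}, Proceedings of LICS 2025.

\bibitem{Rezk1}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem{Rezk2}
C.~Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom. Topol.
\textbf{14} (2010), 521--571; correction, ibid., 2301--2304.

\bibitem{RS}
E.~Riehl and M.~Shulman, \emph{A type theory for synthetic
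$\infty$-categories}, High. Struct. \textbf{1} (2017), 147--224.

\bibitem{Shulman}
M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes},
arXiv:1904.07004.

\bibitem{WL}
M.~Z.~Weaver and D.~R.~Licata, \emph{A constructive model of directed
univalence in bicubical sets}, Proceedings of LICS 2020.

\bibitem{Weinberger}
J.~Weinberger, \emph{A synthetic perspective on $(\infty,1)$-category theory:
fibrational and semantic aspects}, Ph.D. thesis, arXiv:2202.13132.

\end{thebibliography}

\end{document}
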